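\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{THEOREM}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\op}{\operatorname}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Kh}{Kh}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\wri}{wr}

\begin{document}
\title[Functoriality of the coloured invariant]{Functoriality of the Lie theoretic categorification of the coloured Jones polynomial}
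\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We use branched cables of surfaces to extend the Stroppel--Sussan invariant of coloured tangles to a $2$-functor. It is defined, without framings or sign ambiguities, on all cobordisms in which every component of colour at least two meets the source. The only missing generators are the births of circles of these colours, and none of them can be added. In every colour the resulting maps distinguish a pair of exotic slice discs.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A central feature of Khovanov homology \cite{Kh1} is that a surface between two links induces a map between their homologies. These maps are isotopy invariant up to sign \cite{Ja,Kh2,BN}, and the sign can be removed \cite{CMW,Bl,BHPW}. The Lie theoretic version of the theory was proposed in \cite{BFK}, established in \cite{St1} and extended to cobordisms in \cite{St2}. It assigns to a tangle a functor between derived categories of blocks of category $\cO$.

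Building on \cite{FKS,FSS}, Stroppel and Sussan \cite{SS} treated tangles coloured by arbitrary finite-dimensional irreducible representations $V_n$ of $\mathcal{U}_q(\mathfrak{sl}_2)$. They attach to a sequence of colours $\bd$ a derived category $\cD_\bd$ of graded Harish-Chandra bimodules, and to a coloured diagram $D$ a functor $\hat\Phi_{col}(D)$ which categorifies the Reshetikhin--Turaev intertwiner. Their main theorem says that the isomorphism class of this functor, suitably normalised, is an invariant of oriented framed tangles. It does not specify the isomorphisms and does not concern surfaces.

In this paper we extend their invariant to surfaces. A cobordism is \emph{coloured} if each component carries a positive integer, and a component is \emph{thick} if its colour is at least $2$. We call a coloured cobordism $\Sigma\colon T\to T'$ \emph{admissible} if each of its thick components meets $T$. Admissible cobordisms are closed under both compositions. They may have any genus and any number of critical points of each index. All isotopies, all concordances and all connected cobordisms with non-empty source are admissible.

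\begin{THEOREM}\label{main}
There is a $2$-functor $\Phi$ on the $2$-category of oriented coloured tangles and admissible cobordisms with
\[
\Phi(\bd)=\cD_\bd,\qquad \Phi(D)\cong\hat\Phi_{col}(D)\{-\tau(D)\}.
\]
Thus an admissible cobordism $\Sigma\colon T\to T'$ induces a natural transformation
\[
\Phi(\Sigma)\colon\Phi(T)\{\deg\Sigma\}\longrightarrow\Phi(T')
\]
which depends only on the isotopy class of $\Sigma$ relative to its boundary and respects both compositions. There is no sign or scalar ambiguity, and no framing is required.
\end{THEOREM}

Here $\{1\}$ is a grading shift, $\deg\Sigma$ is the weighted Euler characteristic \eqref{tau}, and $\tau(D)=\sum_n n(n-1)\wri(D^{(n)})$, where $\wri(D^{(n)})$ is the writhe of the subdiagram of colour $n$. Since $\tau$ is an invariant of framed tangles, applying Theorem~\ref{main} to isotopies recovers the invariance theorem of \cite{SS}, now with coherent isomorphisms.

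One would like to have Theorem~\ref{main} for all cobordisms. Every cobordism is isotopic to a sequence of births of thick circles followed by an admissible cobordism, so these births are all that is missing. They cannot be included, even if the maps of Theorem~\ref{main} are replaced by others.

\begin{THEOREM}\label{sharp}
Let $n\geq2$. One cannot assign homogeneous natural transformations between the functors $\Phi(T)$ to the birth and the saddle of colour $n$ in such a way that the cancellation of these two critical points is respected, even up to a non-zero scalar.
\end{THEOREM}

The maps of Theorem~\ref{main} are sensitive to smooth structures in every colour.

\begin{THEOREM}\label{exotic}
There are two smooth slice discs $W_1,W_3\colon W\to\emptyset$ for a knot $W$ which are topologically isotopic relative to $W$, and for which $\Phi(W_1)$ and $\Phi(W_3)$ are linearly independent in every colour $n\geq1$.
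\end{THEOREM}

The discs, and the case $n=1$, are due to Guth, Hayden, Kang and Park \cite{GHKP}. Our proof cables the method of explicit cycles of Hayden and Sundberg \cite{HS}. We also show that ribbon concordances induce split injections in every colour.

Functoriality for the fundamental colours of $\mathfrak{gl}_k$ was proved by Ehrig, Tubbenhauer and Wedrich \cite{ETW}. For $\mathfrak{sl}_2$ this is the colour $1$. Cobordism maps for Khovanov's finite-dimensional coloured homology, which is a different invariant, were considered in \cite{Kh3,BW}.

For the theories defined by categorified projectors \cite{CK,Ro,Ca,SS}, and for Webster's theory \cite{We}, the infinite rank of the homology of the unknot is a recognised obstacle to functoriality; see the introduction of \cite{Ho2}. Theorem~\ref{sharp} is a precise form of this observation. Hogancamp studied the action of the coloured unknot in \cite{Ho1}, and in \cite{Ho2} he proposed to avoid the obstacle by changing the invariant. To our knowledge, isotopy invariant maps for general admissible cobordisms have not been constructed before for the unmodified invariant in any colour $n\geq2$. Admissibility is the analogue of the positive boundary condition of string topology \cite{CG}.

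The proof starts from Rozansky's idea \cite{Ro}, generalised by Cautis \cite{Ca}, that the categorified projector is an infinite twist. Coloured homology is then a limit of homologies of twisted cables, as for instance in \cite{BGHW}. We observe that such a cable is the set of $n$-th roots of a section of the $n$-th power of the normal bundle. The same definition makes sense over a surface, where we allow the section to have positive zeros and obtain an embedded branched cover. As soon as there is one zero, this cover is determined up to isotopy by its boundary. Admissibility is what allows us to create zeros, by twisting the source. In this way no coloured movie move has to be checked.

\subsection*{Overview of the paper}
Section~\ref{recall} collects the known results which we use. In Section~\ref{cables} we introduce branched cables and construct a $2$-functor as their limit. Section~\ref{twists} identifies its value on an identity tangle with the Lie theoretic Jones--Wenzl projector. Theorems~\ref{main} and~\ref{sharp} are proved in Section~\ref{proofs}. Section~\ref{examples} contains the applications, including Theorem~\ref{exotic}.

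\section{Categorification of the Reshetikhin--Turaev invariant}\label{recall}
We work over $\C$. The shift $\langle1\rangle$ raises the internal degree of a graded module, $[1]$ is the usual shift of complexes, and $\{1\}=\langle1\rangle[1]$. All functors and natural transformations commute with these shifts.

\subsection{Categorification of tensor products}
We follow \cite[Sections 3 and 5]{SS}. Let $A_N=\bigoplus_{k=0}^N A_{k,1^N}$, where $A_{k,1^N}$ is the Koszul graded algebra of the integral block of $\cO(\mathfrak{gl}_N)$ with stabiliser $\mathbb{S}_k\times\mathbb{S}_{N-k}$. It is finite-dimensional, non-negatively graded and of finite global dimension. Put $\cC_N=D^b(\op{gmod-}A_N)$. We write $\cO^i$ for the parabolic subcategory attached to the $i$-th simple root.

For a composition $\bd$ of $N$, let $I(\bd)$ be the set of all $i$ such that $i$ and $i+1$ belong to the same part. Let $e_\bd\in A_N$ be the idempotent of the simple modules which lie in none of the $\cO^i$ with $i\in I(\bd)$. The algebra $A_\bd=e_\bd A_Ne_\bd$ describes the Harish-Chandra bimodules which categorify $V_{d_1}\otimes\cdots\otimes V_{d_r}$. As in \cite{AS}, the category
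\[
\cD_\bd=D^\triangledown(\op{gmod-}A_\bd)
\]
consists of the bounded above complexes $X$ such that, for every $j$, the part of $H^*(X)$ of internal degree at most $j$ is finite-dimensional. We put $\cD_N=\cD_{(1^N)}$.

The exact functor $\pi_\bd\colon\cD_N\to\cD_\bd$, $X\mapsto Xe_\bd$, has the left adjoint $\iota_\bd=-\otimes^{\mathbb L}_{A_\bd}e_\bd A_N$. This adjoint is fully faithful, and the two functors categorify the projection and the inclusion \cite[Theorem 46]{FSS}. The categorified Jones--Wenzl projector is $p_\bd=\iota_\bd\pi_\bd$.

The cup functor $\cup_i\colon\cC_{N-2}\to\cC_N$ is an equivalence onto the graded derived category of $\cO^i$, followed by the functor induced by the inclusion. The cap functor $\cap_i$ is the derived Zuckerman functor for $\cO^i$, followed by an equivalence. The Zuckerman functor kills the projective covers of the simple modules outside $\cO^i$. Hence
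\begin{equation}\label{kill}
\pi_\bd\,\cup_i=0\quad\text{and}\quad\cap_i\,\iota_\bd=0\qquad\text{for }i\in I(\bd).
\end{equation}
Moreover, every simple module killed by $\pi_\bd$ has the form $\cup_iX$ with $i\in I(\bd)$ and $X\in\cC_{N-2}$.

\subsection{Uncoloured tangles and cobordisms}
Tangles are smooth and oriented, lie in $\R^2\times[0,1]$, and are vertical near their endpoints. They are drawn by projecting along the second coordinate. The endpoints on either side must have distinct projections, and we remember them only as a sequence of oriented points.

A cobordism $\Sigma\colon T\to T'$ is a smooth compact oriented surface in $\R^2\times[0,1]^2$ which is a product near its boundary. The boundary consists of $T$ at time $0$, of $T'$ at time $1$, and of a constant \emph{side} for each endpoint. Isotopies are fixed near the boundary. We write $\chi'(\Sigma)$ for $\chi(\Sigma)$ minus half the number of sides. A $2$-functor preserves the composition of $1$-morphisms up to coherent isomorphisms. Rescalings of $[0,1]$ are suppressed.

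Let $\sigma_i$ be the crossing of the strands $i$ and $i+1$ which is positive when both point upwards.

\begin{theorem}[\cite{BHPW,ChK,BS,MOS}]\label{uncoloured}
There is a $2$-functor $F$ on tangles and isotopy classes of cobordisms with the following properties.
\begin{enumerate}[(i)]
\item A sequence of $N$ points is sent to $\cC_N$. Cups and caps are sent to $\cup_i$ and $\cap_i$, and crossings to shifts of the derived twisting functors and their inverses, up to isomorphism.
\item A cobordism induces a map $F(\Sigma)\colon F(T)\{\chi'(\Sigma)\}\to F(T')$.
\item $F$ factors through the Khovanov--Bar-Natan complexes of \cite{BN}, and its cobordism maps agree up to sign with those given there. On links it is Khovanov homology $\Kh$, with $\{1\}$ as the shift of the quantum degree.
\end{enumerate}
\end{theorem}

Indeed, Bar-Natan's $2$-category acts by bimodules over the quasi-hereditary covers of the arc algebras \cite{ChK}, and the resulting invariant is made strictly functorial in \cite{BHPW}. By \cite{BS} these algebras and bimodules describe maximal parabolic category $\cO$ and the functors of \cite{St1}. Koszul duality \cite[Theorems 35 and 39]{MOS} turns them into the functors in (i), exactly as in \cite[Section 5]{SS}. We extend $F$ to non-generic tangles by choosing isotopies to generic ones.

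By (iii), there are an autoequivalence $R_i$ and distinguished triangles
\begin{equation}\label{triangle}
R_iX\xrightarrow{\ b_i\ }X\longrightarrow\cup_i\cap_iX\{1\}\longrightarrow R_iX[1]
\end{equation}
with $b_i$ natural in $X$, such that
\begin{equation}\label{crossing}
F(\sigma_i)\cong\begin{cases}R_i\{1\}&\text{if the strands are parallel,}\\ R_i\{-2\}[1]&\text{if they are antiparallel.}\end{cases}
\end{equation}
For parallel strands, the half-twisted band from $\sigma_i$ to the identity tangle induces $\pm b_i$. This is because it is a saddle followed by the removal of a kink, so that on the oriented resolution it splits off a circle and caps it.

Each $F(T)$ is isomorphic to the derived tensor product with a bounded complex of finite-dimensional graded bimodules, and so it also acts on the categories $\cD_N$.

\subsection{The coloured invariant}
Let $E$ be an elementary coloured diagram from $\bd$ to $\be$. Its blackboard cable $\op{cab}(E)$ has $n$ parallel strands for each strand of colour $n$. Put
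\[
\hat\Phi_{col}(E)=\pi_\be\circ F(\op{cab}(E))\circ\iota_\bd,
\]
and define $\hat\Phi_{col}(D)$ for a general diagram by composition. This is the functor of \cite[Section 7.1]{SS} up to an overall shift, since we have included the normalisation of the crossings in $F$. The orientations of the points are omitted from the notation $\bd$.

\section{Branched cables}\label{cables}
\subsection{Sections and their roots}
Coloured tangles are assumed to have a generic projection. We orient the normal planes of a tangle by the right-hand rule. This orientation extends over cobordisms, so that all normal bundles $\nu$ are complex line bundles.

The direction of projection defines the blackboard framing $f$ of a tangle $T$. Fix a complex number $c$ of modulus one which is not a root of unity, and put $s_0=c\,f^{\otimes n}$ on a thick component of colour $n$. Let $\cS(T)$ be the set of all $s$ consisting of a nowhere vanishing section of $\nu^{\otimes n}$ on each thick component, equal to $s_0$ near the endpoints. For $s\in\cS(T)$ we replace each thick component by
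\[
\{w\in\nu\mid w^{\otimes n}=s\},
\]
placed in a tubular neighbourhood, and call the resulting uncoloured tangle $T_s$. The $n$-th roots of $c$ have distinct imaginary parts, so $T_{s_0}$ has the diagram $\op{cab}(T)$. Adding one turn to $s$ inserts the positive braid $\sigma_1\cdots\sigma_{n-1}$ into the cable.

We orient a cobordism $\Sigma\colon T\to T'$ so that it induces the given orientation on $T$ and the opposite one on $T'$.

\begin{definition}
Let $s\in\cS(T)$ and $s'\in\cS(T')$. A \emph{filling} $\psi$ of $\Sigma$ from $s$ to $s'$ consists of a section of $\nu^{\otimes n}$ on each thick component, all of whose zeros are transverse and positive. Near the boundary it has product form, and equals $s$ along $T$, $s'$ along $T'$ and $s_0$ along the sides. The \emph{branched cable}
\[
\Sigma_\psi\colon T_s\longrightarrow T'_{s'}
\]
is obtained by replacing each thick component by $\{w\in\nu\mid w^{\otimes n}=\psi\}$.
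\end{definition}

Near a zero, the section $\psi$ is a local coordinate $z$ on $\Sigma$, and the cable is the curve $w^n=z$. So $\Sigma_\psi$ is a smooth embedded oriented surface. It is an $n$-fold cover of each thick component, totally branched over the zeros. The space of tubular neighbourhoods is contractible, so cables are well defined up to canonical isotopy. A path of fillings gives an isotopy of cables. Fillings can be glued along either composition of cobordisms, and their cables are then glued in the same way.

A complex line bundle on a connected surface with non-empty boundary is trivial. The boundary values of a filling therefore have a total winding number on each such component. We call it the \emph{Euler number}. It equals the number of zeros. The next lemma is the key to the construction.

\begin{lemma}\label{connected}
Let $S$ be a compact connected oriented surface. Suppose that a nowhere vanishing complex function is given near $\partial S$, with total winding number $e\geq1$ along $\partial S$. Then it extends to a function on $S$ with only transverse positive zeros. Any two such extensions are joined by a path of such extensions.
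\end{lemma}

\begin{proof}
Choose $e$ interior points, and define the extension near each of them to be an oriented local coordinate. On the rest of $S$ the boundary values have total winding number zero, so they extend to a map to $\C^\times$.

Let $\psi$ and $\psi'$ be two extensions. Each has $e$ zeros and is an oriented local coordinate near them. By the disc theorem we may compose $\psi$ with an isotopy of $S$, supported in the interior, so that the two functions have the same zeros and agree near them. Then $\psi'/\psi$ is a smooth map $(S,\partial S)\to(\C^\times,1)$, and it defines a class in $H^1(S,\partial S;\Z)$. If this class vanishes, then $\psi'=\exp(g)\psi$ with $g=0$ near $\partial S$, and $\exp(tg)\psi$ is the required path.

The group $H^1(S,\partial S;\Z)\cong H_1(S;\Z)$ is generated by simple closed curves. It therefore suffices to join an arbitrary extension $\psi$ to $h\psi$, where $h$ vanishes nowhere and its class is dual to a given simple closed curve with either orientation. We do this by moving a zero around the curve.

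After an isotopy, the curve has an annular neighbourhood with an oriented coordinate $u$, $\frac12\leq|u|\leq2$, in which $\psi=(u-1)k$ with $k$ smooth and nowhere zero. Choose a smooth family of functions $g_t$ on the annulus, $0\leq t\leq1$, such that $g_0=0$ and
\[
\exp(g_t)=\frac{u-1}{u-\exp(2\pi it)}\quad\text{near the two boundary circles.}
\]
Put $\psi_t=(u-\exp(2\pi it))\,k\exp(g_t)$ on the annulus and $\psi_t=\psi$ elsewhere. This is a path of extensions with transverse positive zeros, from $\psi$ to $\exp(g_1)\psi$. We have $g_1=0$ near $|u|=2$ and $g_1=-2\pi i$ near $|u|=\frac12$. So the class of $\exp(g_1)$ is dual to the curve. Rotating in the other direction gives the opposite class.
\end{proof}

Let $m_n(s)$ be the total winding number of $s/s_0$ along the part $T^{(n)}$ of colour $n$. Put
\begin{equation}\label{tau}
\tau(T,s)=\sum_{n\geq2}(n-1)\bigl(m_n(s)+n\wri(T^{(n)})\bigr),\qquad
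\deg\Sigma=\sum_{n\geq1}n\,\chi'(\Sigma^{(n)}).
\end{equation}
The number $\tau$ is additive under composition of tangles, and $\tau(T,s_0)=\tau(T)$.

\begin{lemma}\label{degree}
If $\psi$ is a filling from $s$ to $s'$, then $\chi'(\Sigma_\psi)=\deg\Sigma-\tau(T,s)+\tau(T',s')$.
\end{lemma}

\begin{proof}
The normal Euler number of an oriented embedded cobordism, relative to the blackboard framing, is the writhe of the source minus the writhe of the target. Applying this to $\Sigma^{(n)}$, we find that $\psi$ has
\[
m_n(s)-m_n(s')+n\wri(T^{(n)})-n\wri(T'^{(n)})
\]
zeros of colour $n$. The claim now follows from the Riemann--Hurwitz formula.
\end{proof}

\subsection{The limit over all cables}
Put $G(T,s)=F(T_s)\{-\tau(T,s)\}$. By Lemma~\ref{degree}, a filling gives a map
\[
F(\Sigma_\psi)\colon G(T,s)\{\deg\Sigma\}\longrightarrow G(T',s').
\]
Write $s\succeq s'$ if, on each thick component of $T$, either $s=s'$ or $s/s'$ has positive winding number. This makes $\cS(T)$ a directed set. For $s\succeq s'$, a \emph{transition} is a filling of $T\times[0,1]$ from $s$ to $s'$ which is constant on the components where $s=s'$. By Lemma~\ref{connected}, transitions exist and are unique up to a path. Two transitions compose to a transition. Hence the functors $G(T,s)$ form an inverse system.

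We take its limit among pro-objects; see \cite[Section 6.1]{KS} for the dual statements of the following facts. The category $\Pro\cC$ contains $\cC$ and has limits over directed sets. Functors and natural transformations extend to pro-categories, and the extended functors preserve these limits. For $Y\in\cC$ we have
\begin{equation}\label{prohom}
\Hom(\varprojlim X_\alpha,Y)=\varinjlim\Hom(X_\alpha,Y),
\end{equation}
and a morphism is invertible if $\Hom(-,Y)$ makes it invertible for all $Y\in\cC$.

For a coloured tangle $T$ from $\bd$ to $\be$ define
\[
\Psi(T)=\varprojlim_{s\in\cS(T)}G(T,s)\colon\ \Pro\cC_{|\bd|}\longrightarrow\Pro\cC_{|\be|},
\]
with projections $\pr_s\colon\Psi(T)\to G(T,s)$.

\begin{prop}\label{maps}
For an admissible cobordism $\Sigma\colon T\to T'$ there is a unique natural transformation $\Psi(\Sigma)\colon\Psi(T)\{\deg\Sigma\}\to\Psi(T')$ such that
\begin{equation}\label{char}
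\pr_{s'}\circ\Psi(\Sigma)=F(\Sigma_\psi)\circ\pr_s
\end{equation}
for every filling $\psi$ from any $s$ to any $s'$. It depends only on the isotopy class of $\Sigma$.
\end{prop}

\begin{proof}
Fix $s'$. Every thick component of $\Sigma$ meets $T$. So if $s$ winds sufficiently often, all Euler numbers are positive, and a filling from $s$ to $s'$ exists.

Let $\psi_1$ and $\psi_2$ be fillings from $s_1$ and $s_2$ to $s'$. Choose $s$ such that $s/s_1$ and $s/s_2$ have positive winding number on every thick component of $T$. Precomposing with transitions, we get two fillings from $s$ to $s'$. By admissibility they have a zero on every thick component. Their cables are isotopic by Lemma~\ref{connected}. Hence the right hand side of \eqref{char} depends only on $s'$.

A filling followed by a transition is a filling. So these maps are compatible as $s'$ varies, and they define $\Psi(\Sigma)$. Finally, a filling can be carried along an isotopy of $\Sigma$, and this gives an isotopy of cables.
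\end{proof}

Let $1_\bd$ be the identity tangle and put $P_\bd=\Psi(1_\bd)$. Since $G(1_\bd,s_0)\cong\Id$, the projection $\pr_{s_0}$ is a map $\eta\colon P_\bd\to\Id$. Let $\cP_\bd\subset\Pro\cC_{|\bd|}$ be the full subcategory of objects on which $\eta$ is invertible.

\begin{theorem}\label{limit}
The categories $\cP_\bd$, the functors $\Psi(T)$ and the maps $\Psi(\Sigma)$ form a $2$-functor on coloured tangles and admissible cobordisms.
\end{theorem}

\begin{proof}
Applying \eqref{char} to constant fillings shows that identity cobordisms induce identities. Let $\Sigma\colon T\to T'$ and $\Sigma'\colon T'\to T''$ be admissible, and let $s''\in\cS(T'')$. Choose a filling of $\Sigma'$ from some $s'$ to $s''$, and then a filling of $\Sigma$ which ends at $s'$. They glue to a filling of $\Sigma'\Sigma$. Thus \eqref{char} gives $\Psi(\Sigma'\Sigma)=\Psi(\Sigma')\Psi(\Sigma)$.

For composable tangles, concatenation $\cS(T_2)\times\cS(T_1)\to\cS(T_2T_1)$ preserves the order. Its image is cofinal, because each thick component of $T_2T_1$ contains one of $T_1$ or of $T_2$. The structure isomorphisms of $F$ therefore give
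\begin{equation}\label{compose}
\Psi(T_2)\Psi(T_1)=\varprojlim_{s_2,s_1}G(T_2,s_2)G(T_1,s_1)\cong\varprojlim_{s_2,s_1}G(T_2T_1,s_2s_1)\cong\Psi(T_2T_1).
\end{equation}
These isomorphisms are associative because those of $F$ are. They are natural with respect to admissible cobordisms $\Sigma_1$ and $\Sigma_2$. Indeed, fillings of $\Sigma_1$ and $\Sigma_2$ equal $s_0$ along the sides, so they glue to a filling of the horizontal composite. By \eqref{char}, naturality then reduces to the same property of $F$.

Now take $T_2=1_\be$ in \eqref{compose}. Followed by $\pr_s$, this isomorphism is the projection to the index $(s_0,s)$. So it equals $\eta\Psi(T_1)$. In particular $\Psi(T_1)$ takes values in $\cP_\be$. In the same way, \eqref{compose} equals $\Psi(T_2)\eta$ when $T_1=1_\bd$. These two equalities are the unit axioms, with $\eta$ as the unit isomorphism.
\end{proof}

\section{Twists and the Jones--Wenzl projector}\label{twists}
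We now compare $P_\bd$ with $p_\bd$. This is a Lie theoretic form of Rozansky's theorem \cite{Ro}, and Lemma~\ref{converge} adapts his argument.

\subsection{Complexes as pro-objects}
For $X\in\cD_\bd$ let $v(X)$ be the lowest internal degree which occurs in $H^*(X)$, with $v(0)=\infty$. Since $A_\bd$ is non-negatively graded, $X$ has a projective resolution generated in degrees at least $v(X)$. Hence
\begin{equation}\label{vanish}
\Hom(X,Y[i])=0\ \text{ for all $i$, if $H^*(Y)$ lies in internal degrees less than $v(X)$.}
\end{equation}
Each functor $F(T)$ lowers $v$ by at most a constant. For $X\in\cD_N$, the part $X_{>j}$ of internal degree greater than $j$ is a subcomplex, and $X_{\leq j}=X/X_{>j}$ belongs to $\cC_N$. Define
\[
J\colon\cD_N\longrightarrow\Pro\cC_N,\qquad JX=\varprojlim_jX_{\leq j}.
\]

\begin{lemma}\label{pro}
\begin{enumerate}[(i)]
\item If a morphism of inverse sequences in $\cC_N$ has cones $C_j$ with $v(C_j)\to\infty$, then its limit is an isomorphism in $\Pro\cC_N$.
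\item The functor $J$ is fully faithful, and $JF(T)\cong F(T)J$ for every uncoloured tangle $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{prohom} and \eqref{vanish}. The same two formulas give $\Hom(JX,Y)=\Hom(X,Y)$ for $Y\in\cC_N$. So for $Y\in\cD_N$ we have
\[
\Hom(JX,JY)=\varprojlim_j\Hom(X,Y_{\leq j}).
\]
In the derived category of all graded modules, $Y$ is the homotopy limit of the $Y_{\leq j}$. The spaces $\Hom(X,Y_{\leq j}[-1])=\Hom(X_{\leq j},Y_{\leq j}[-1])$ are finite-dimensional, so their $\varprojlim^1$ vanishes. By the Milnor sequence, the displayed limit is $\Hom(X,Y)$.

The maps $F(T)X\to F(T)X_{\leq j}$ induce a natural map $JF(T)X\to F(T)JX$. Their cones are $F(T)X_{>j}[1]$, on which $v$ tends to infinity. So this map is invertible, again by \eqref{prohom} and \eqref{vanish}.
\end{proof}

\subsection{The infinite twist}
Fix $\bd$ with $|\bd|=N$. Choose $s_1\in\cS(1_\bd)$ which winds $n$ times on each thick strand of colour $n$, and put $\Theta=\Theta_\bd=G(1_\bd,s_1)$. The cable is a positive full twist on each part of $\bd$, and $\tau(1_\bd,s_1)$ is its number of crossings. By \eqref{crossing}, $\Theta$ is the corresponding product of functors $R_i$, $i\in I(\bd)$.

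Let $b\colon\Theta\to\Id$ be the map of the transition from $s_1$ to $s_0$. The concatenations of copies of $s_1$ are cofinal in $\cS(1_\bd)$, so
\begin{equation}\label{tower}
P_\bd\cong\varprojlim\bigl(\cdots\longrightarrow\Theta^2\xrightarrow{\ \Theta b\ }\Theta\xrightarrow{\ b\ }\Id\bigr).
\end{equation}

\begin{lemma}\label{bands}
The map $\pi_\bd b$ is invertible on $\cC_N$, and $b$ is invertible on $J\iota_\bd Y$ for all $Y\in\cD_\bd$.
\end{lemma}

\begin{proof}
Near each zero of the transition, deform the cable $w^n=z$ to $w^n-\varepsilon w=z$, for a small $\varepsilon$ which is cut off away from the zero. This isotopy splits the branch point into $n-1$ simple positive ones. We may assume that all simple branch points occur at different times. The result is a braided surface in the sense of \cite{Ru}. Its movie consists of isotopies of braids inside the parts of $\bd$, and of the removal of a positive crossing by a half-twisted band at each branch point. So $b$ is a composite of isomorphisms and of maps $Rb_iR'$, where $i\in I(\bd)$ and $R,R'$ are products of functors $R_l^{\pm1}$ with $l\in I(\bd)$.

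By \eqref{kill} and \eqref{triangle}, $\pi_\bd b_i$ is invertible for $i\in I(\bd)$. Hence $\pi_\bd R\cong\pi_\bd$, and the first claim follows.

Let $X=\iota_\bd Y$ and $i\in I(\bd)$. Since $\cap_iX=0$, we have $\cap_iX_{\leq j}\cong\cap_iX_{>j}[1]$. By \eqref{triangle} and Lemma~\ref{pro}(i), $b_i$ is invertible on $JX$. Hence $R'JX\cong JX$, and the second claim follows.
\end{proof}

\begin{lemma}\label{converge}
For $X\in\cC_N$ the numbers $v(\Theta^mX)$, $m\geq0$, are bounded below. If $\pi_\bd X=0$, they tend to infinity.
\end{lemma}

\begin{proof}
Let $i\in I(\bd)$ lie in a part of size $n$, and let $\bd'$ be obtained by replacing this part by $n-2$. A cup followed by the full twist on $n$ strands is isotopic to the full twist on $n-2$ strands followed by the cup. Orient all strands upwards, except for one leg of the cup. Then the first diagram has $(n-1)(n-2)$ positive and $2(n-1)$ negative crossings, and the second has $(n-2)(n-3)$ positive crossings. Since
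\[
(n-2)(n-3)-(n-1)(n-2)+4(n-1)=2n,
\]
formula \eqref{crossing} gives
\begin{equation}\label{untwist}
\Theta_\bd\,\cup_i\ \cong\ \cup_i\,\Theta_{\bd'}\{2n\}[2-2n]\ =\ \cup_i\,\Theta_{\bd'}\langle2n\rangle[2].
\end{equation}

We use induction on $N$. If $I(\bd)$ is empty, there is nothing to prove. Suppose that $\pi_\bd X=0$. Then $X$ is a finite iterated extension of shifts of simple modules killed by $\pi_\bd$. So we may assume that $X=\cup_iX'$ with $i\in I(\bd)$. The numbers $v(\Theta_{\bd'}^mX')$ are bounded below by induction. By \eqref{untwist}, $v(\Theta^mX)$ is at least $2nm$ minus a constant.

For general $X$, the cone $C$ of $b\colon\Theta X\to X$ satisfies $\pi_\bd C=0$ by Lemma~\ref{bands}. The cone of $\Theta^{m+1}X\to\Theta^mX$ is $\Theta^mC$, and we have just seen that $v(\Theta^mC)\to\infty$. So $v(\Theta^mX)$ is bounded below.
\end{proof}

\begin{prop}\label{projector}
The functor $J\iota_\bd$ is a fully faithful functor $\cD_\bd\to\cP_\bd$. There is an isomorphism $P_\bd J\cong Jp_\bd$ of functors on $\cD_N$.
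\end{prop}

\begin{proof}
The first statement follows from \eqref{tower} and Lemmas~\ref{pro} and~\ref{bands}. For $X\in\cD_N$, the map $\eta$ and the counit $p_\bd X\to X$ give natural maps
\[
Jp_\bd X\longleftarrow P_\bd Jp_\bd X\longrightarrow P_\bd JX.
\]
The left one is invertible by the first statement. Let $C$ be the cone of the counit. Then $\pi_\bd C=0$, and so $\pi_\bd C_{\leq j}=0$ for all $j$. The cone of $\Theta^m(p_\bd X)_{\leq j}\to\Theta^mX_{\leq j}$ is $\Theta^mC_{\leq j}$. By Lemmas~\ref{converge} and~\ref{pro}(i), the limit of these maps over $m$ is invertible for each $j$. Taking the limit over $j$ shows that the right map is invertible.
\end{proof}

\section{Functoriality of the coloured Reshetikhin--Turaev invariant}\label{proofs}
\subsection{Main theorem}
\begin{proof}[Proof of Theorem~\ref{main}]
Let $E$ be an elementary diagram from $\bd$ to $\be$. Every component of $E$ has an endpoint. So the concatenated sections on $1_\be E1_\bd$ which equal $s_0$ on $E$ are cofinal, and $\Psi(E)\cong P_\be\,G(E,s_0)\,P_\bd$. By Proposition~\ref{projector} and Lemma~\ref{pro}(ii),
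\begin{align*}
\Psi(E)\,J\iota_\bd&\cong P_\be\,G(E,s_0)\,J\iota_\bd\cong P_\be\,J\,F(\op{cab}(E))\,\iota_\bd\{-\tau(E)\}\\
&\cong J\iota_\be\,\hat\Phi_{col}(E)\{-\tau(E)\}.
\end{align*}
By \eqref{compose}, the same formula holds for every composite $D$ of elementary diagrams. Every tangle is isotopic to such a composite. Thus the essential images of the functors $J\iota_\bd$ are preserved by the $2$-functor of Theorem~\ref{limit}. We restrict the $2$-functor to these full subcategories and transport it along the equivalences $J\iota_\bd$. The result is $\Phi$.
\end{proof}

For a coloured link $L$, let $H(L)=\Phi(L)(\C)$ be its coloured homology. The proof shows that
\begin{equation}\label{links}
JH(L)\cong\varprojlim_s\Kh(L_s)\{-\tau(L,s)\},
\end{equation}
and the cobordism maps are computed from those of Khovanov homology by \eqref{char}.

\begin{remark}
Section~\ref{cables} uses only that $F$ is a $2$-functor satisfying Theorem~\ref{uncoloured}(ii). It therefore applies to integral Khovanov homology, where by \cite{Ro} the limit of the cables gives the Cooper--Krushkal homology. It also applies to the $\mathfrak{gl}_k$ theory of \cite{ETW} with all strands labelled $1$, where limits of cables define the homology coloured by symmetric powers. We do not treat general colours for $\mathfrak{gl}_k$.
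\end{remark}

\subsection{Births of thick circles}
Suppose that a thick component of a cobordism misses the source. Pull its earliest point towards the source, along an arc which is monotone in time and avoids the surface. Such an arc exists by general position. Doing this for all these components writes the cobordism as a sequence of births followed by an admissible cobordism, as claimed in the introduction.

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $U\colon\cD_\emptyset\to\cD_{(n,n)}$ and $U'\colon\cD_{(n,n)}\to\cD_\emptyset$ be the functors of the cup and the cap of colour $n$. We suppress shifts. Suppose that the birth and the saddle induce $\beta\colon\Id\to U'U$ and $\alpha\colon UU'\to\Id$, and that $(U'\alpha)\circ(\beta U')$ is a non-zero multiple of the identity.

Let $X$ be a finite-dimensional graded $A_{(n,n)}$-module, and let $g\colon Y\to U'X$ be a morphism with $Y=\C\langle j\rangle[i]$. By naturality, $g$ is a multiple of $U'(\alpha_X\circ Ug)\circ\beta_Y$. If $j$ is large, then $\alpha_X\circ Ug=0$ for all $i$ by \eqref{vanish}, and so $g=0$. Thus the cohomology of $U'X$ is finite-dimensional, and its Euler characteristic lies in $\Z[q,q^{-1}]$.

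Take for $X$ the proper standard module whose class is the dual standard basis vector $v^1\otimes v^{n-1}=[n]^{-2}\,v_1\otimes v_{n-1}$; see \cite[Theorem 45]{FSS}. Its image has Euler characteristic $h(q)/[n]^2$. Here $h$ is, up to a sign and a power of $q$, the Laurent polynomial obtained by including $v_1\otimes v_{n-1}$ in $V_1^{\otimes2n}$ and applying $n$ nested caps.

We evaluate $h$ at $q=1$ by the formulas of \cite[Section 2.2]{SS}. The vector $v_1$ becomes the sum of the $n$ standard tensors with exactly one entry $1$, and $v_{n-1}$ becomes the sum of those with exactly one entry $0$. The caps pair each term of the first sum with exactly one term of the second, with value $-1$. So $h(1)=\pm n$. The Euler characteristic takes the value $\pm1/n$ at $q=1$, which is a contradiction.
\end{proof}

\section{Examples}\label{examples}
\subsection{Ribbon concordances}
A concordance $C$ of knots is \emph{ribbon} if it has no deaths. Let $\overline C$ be its reverse in time. Levine and Zemke \cite{LZ} proved that $\Kh(\overline C)\Kh(C)=\pm\Id$ for such a concordance.

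\begin{corollary}
Let $C\colon K\to K'$ be a ribbon concordance of knots of any colour. Then $\Phi(\overline C)\Phi(C)$ is invertible. In particular, $H(K)$ is a bigraded direct summand of $H(K')$.
\end{corollary}

\begin{proof}
Every $s\in\cS(K)$ extends to a filling $\psi$ of the annulus $C$ without zeros. For a cofinal set of $s$, the cable $K_s$ is a knot. In a thin tubular neighbourhood, the time function on $C_\psi$ is $C^2$-close to the pull-back of that on $C$. So $C_\psi$ is a ribbon concordance. The filling $\psi$ and its reverse form a filling of $\overline CC$ from $s$ to $s$, whose cable induces $\pm\Id$. These maps commute with the transitions by Lemma~\ref{connected}, and their limit is $\Psi(\overline CC)$ by \eqref{char}.
\end{proof}

\subsection{Surfaces of higher genus}
From now on we compute in Khovanov's complex for the algebra $\C[x]/(x^2)$, with $1$ in degree $1$ and $x$ in degree $-1$. Up to shifts and signs, the complexes and the maps of movies do not depend on orientations. For a complete resolution $\rho$ of a diagram, let $x_\rho$ be the chain which labels every circle by $x$. It is a cycle if every $0$-smoothed crossing joins two different circles. This always holds for the oriented resolution $o$.

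The following lemma is a standard consequence of the work of Rasmussen \cite{Ra} and Plamenevskaya \cite{Pl}.

\begin{lemma}\label{lee}
Let $D$ be a link diagram with writhe $w$ and $r$ Seifert circles. Let $S\colon D\to\emptyset$ be a cobordism without closed components and with $\chi(S)=r-w$. Then $\Kh(S)(x_o)\neq0$.
\end{lemma}

\begin{proof}
The chain $x_o$ has quantum degree $w-r=-\chi(S)$. Lee's canonical cycle for the orientation of $D$ is $x_o$ plus terms of higher degree. Lee's map for $S$ is Khovanov's map, which has degree $\chi(S)$, plus terms of higher degree. The target $\C$ lies in degree zero. So $\Kh(S)(x_o)$ is the value of Lee's map on the canonical cycle. This is non-zero by \cite[Proposition 4.1]{Ra}, since every component of $S$ meets $D$.
\end{proof}

\begin{corollary}
If all components of a surface $S$ as in Lemma~\ref{lee} have colour $n$, then $\Phi(S)\neq0$. This applies to the Seifert surface of any positive diagram.
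\end{corollary}

\begin{proof}
Let $\psi$ be a filling starting at $s$, and put $m=m_n(s)$. The diagram $D_s$ has $nr$ Seifert circles and writhe $n^2w+(n-1)m$. By Lemma~\ref{degree}, $\chi(S_\psi)$ is the difference of these two numbers. So $\Kh(S_\psi)\neq0$ for all fillings, and we conclude by \eqref{prohom} and \eqref{char}.
\end{proof}

\subsection{Exotic discs}
Let $K$ be the pretzel diagram with three vertical columns of three crossings each, positive in columns $1$ and $3$ and negative in column $2$. It represents the knot $9_{46}$, up to mirror image. Let $a_{ij}$ be the arc which joins the tops of columns $i$ and $j$, and let $a$ be the arc which joins the bottoms of columns $1$ and $3$.

A planar saddle between $a_{12}$ and $a_{13}$ closes off the top of column $1$. Columns $2$ and $3$ then cancel by second Reidemeister moves. What remains is a circle without crossings and a circle with three positive kinks, which contains $a$. Capping off both circles gives a disc $\Delta_1\colon K\to\emptyset$. The saddle between $a_{23}$ and $a_{13}$ gives a disc $\Delta_3$ in the same way.

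Let $K^N$ be the blackboard $N$-cable of $K$, with three negative full twists inserted along $a$. In both movies this framing becomes the zero framing of each of the two circles, so it extends over the disc. Taking $N$ parallel copies gives cobordisms $\Delta_j^N\colon K^N\to\emptyset$.

Let $\rho$ be the resolution of $K$ which is horizontal in column $1$ and vertical in columns $2$ and $3$. The crossings of columns $1$ and $2$ are $0$-smoothed, and those of column $3$ are $1$-smoothed. There are four circles: two small ones in column $1$, one through $a_{23}$, and one through $a_{12}$, $a_{13}$ and $a$. Each $0$-smoothed crossing joins two different circles.

Let $\rho^N$ be the resolution of $K^N$ which consists of $N$ parallel copies of these circles. In it, each crossing of $K$ is replaced by $N^2$ crossings with the same type of smoothing, and the crossings of the negative twists are $1$-smoothed. For $N=1$ the next lemma is the argument of \cite{HS}.

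\begin{lemma}\label{parallel}
For all $N\geq1$, the chain $x_{\rho^N}$ is a cycle with
\[
\Kh(\Delta_1^N)(x_{\rho^N})\neq0,\qquad\Kh(\Delta_3^N)(x_{\rho^N})=0.
\]
\end{lemma}

\begin{proof}
At a $0$-smoothed crossing of $K$, the $2N$ strands of $\rho^N$ lie on $2N$ different circles, and each crossing of the cable joins two adjacent strands. So $x_{\rho^N}$ is a cycle. The first saddle of $\Delta_3^N$ merges two circles labelled $x$, and so it kills this cycle.

Each of the $N$ saddles of $\Delta_1^N$ splits a circle and sends $x$ to $x\otimes x$. After these saddles, the cables of columns $2$ and $3$ form a braid word followed by its inverse, resolved as the identity braid. The map of a second Reidemeister move is $\pm\Id$ on the identity resolution. We thus arrive, up to sign, at the cycle $x_o$ of the remaining diagram, with all copies oriented in parallel. This diagram has $5N$ Seifert circles and writhe $3N^2-3N(N-1)=3N$. The rest of the cobordism consists of $2N$ discs. So Lemma~\ref{lee} applies.
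\end{proof}

Orient the two components of $K^2$ oppositely. Let $Q$ be the clasp with two positive crossings whose oriented resolution consists of two antiparallel vertical strands with a circle between them. Inserting $Q$ in $K^2$ along $a$ gives the untwisted Whitehead double $W$ of $K$. A saddle followed by the removal of kinks is a cobordism $B$ from $Q$ to the two vertical strands, with $\chi'(B)=-1$. Put
\[
W_j=\Delta_j^2\circ B\colon W\longrightarrow\emptyset,\qquad j=1,3.
\]
These are the Whitehead doubles of the discs $\Delta_j$. Their complements have fundamental group $\Z$ by \cite[Proposition 2.1]{GHKP}. Two such discs with the same boundary are topologically isotopic relative to it, by \cite[Theorem 1.2]{CP}.

\begin{proof}[Proof of Theorem~\ref{exotic}]
Give the discs colour $n$ and fix $m\geq0$. If $n=1$, the sections below are to be ignored. On $\Delta_j^2$, take the nowhere vanishing section which comes from the framing of $\Delta_j$. Its cable is $\Delta_j^{2n}$. On $Q$, take $s_0$ with $m$ additional turns. The Euler number on $B$ is then $2n+m>0$, so there is a filling $\psi$ of $B$ which ends at $s_0$. Altogether we obtain fillings of $W_1$ and $W_3$ which start at the same section $t_m\in\cS(W)$ and have cables $\Delta_j^{2n}\circ B_\psi$. The sections $t_m$ are cofinal.

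The source of $B_\psi$ is a positive diagram $Q_m$ with $w=2n^2+(n-1)m$ crossings. Its oriented resolution consists of $2n$ vertical strands and $n$ circles. Moreover
\[
\chi'(B_\psi)=-n-(n-1)(2n+m)=n-w.
\]
In Bar-Natan's category, the chain map of $B_\psi$ has only one component, namely on the oriented resolution. If we label the $n$ circles by $x$, this component becomes an endomorphism of the identity tangle of degree $w-n+\chi'(B_\psi)=0$. It is therefore a scalar $\kappa$.

To see that $\kappa\neq0$, close up $Q_m$ by $2n$ parallel arcs and follow $B_\psi$ by $2n$ deaths. The closure has $3n$ Seifert circles and writhe $w$, and the surface has Euler characteristic $3n-w$. It sends $x_o$ to $\pm\kappa$. So $\kappa\neq0$ by Lemma~\ref{lee}.

The diagram $W_{t_m}$ is $K^{2n}$ with $Q_m$ inserted. Resolve it by $\rho^{2n}$ outside $Q_m$ and by the oriented resolution inside, and let $y$ label all circles by $x$. The $2n$ vertical strands lie on different circles, and each crossing of $Q_m$ joins two different components of its oriented resolution. So $y$ is a cycle. The cobordism $B_\psi$ sends it to $\pm\kappa\,x_{\rho^{2n}}$. By Lemma~\ref{parallel}, the cable of $W_1$ is non-zero on $y$, and the cable of $W_3$ kills $y$.

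Suppose that $\lambda_1\Phi(W_1)+\lambda_3\Phi(W_3)=0$. By \eqref{prohom}, \eqref{char} and \eqref{links}, the same relation holds between the maps of the two cables for some $m$. Evaluating on $y$ gives $\lambda_1=0$. Exchanging the roles of columns $1$ and $3$ gives $\lambda_3=0$.
\end{proof}

\end{document}
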